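\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gen}{\mathfrak{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\CF}{\widehat{CF}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\DeclareMathOperator{\gr}{gr}
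\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{Connected summands of strong L-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greene and Levine asked whether the connected summands of a strong L-space are strong L-spaces. We prove that they are, unless one of the prime summands is a hyperbolic integer homology sphere L-space. No such manifold is known, and a conjecture of Ozsv\'ath and Szab\'o says that there is none. The proof combines Fox calculus with a construction of tight contact structures. We also answer a second question of Greene and Levine, on Heegaard diagrams whose Floer differential vanishes, for all integer homology spheres and for all diagrams of genus at most three.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be an oriented rational homology 3-sphere and let $\HH=(\Sigma,\bal,\bbe)$ be a Heegaard diagram of $Y$. The Heegaard Floer complex $\CF(\HH)$ of \cite{OS1}, which we take with $\Z/2$ coefficients, has as basis the set $\Gen(\HH)$ of multipoints of the diagram. Its homology $\HF(Y)$ has Euler characteristic $|H_1(Y)|$, so that
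\begin{equation}
\label{eq: inequalities}
|\Gen(\HH)|\ \geq\ \dim\HF(Y)\ \geq\ |H_1(Y)|.
\end{equation}
When the second inequality is an equality, $Y$ is an \emph{L-space}. When both are equalities, $\HH$ is a \emph{strong} diagram and $Y$ is a \emph{strong L-space}, a notion due to Levine and Lewallen \cite{LL}. Double branched covers of non-split alternating links are strong L-spaces \cite{Greene}, and no other examples are known.

A connected sum of strong diagrams is strong, and the summands of an L-space are L-spaces by the K\"unneth formula. It is much less clear how to recover strong diagrams of the summands from a strong diagram of a connected sum. Haken's lemma makes any diagram of a reducible manifold split after handleslides, but it gives no control on the number of multipoints. The list of problems which closes the paper of Greene and Levine \cite{GL} contains the following two questions.
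\begin{enumerate}
\item[(A)] Is every connected summand of a strong L-space a strong L-space?
\item[(B)] If the first inequality of (\ref{eq: inequalities}) is an equality, that is, if the differential of $\CF(\HH)$ vanishes, must $\HH$ be strong?
\end{enumerate}

In this paper we answer (A) affirmatively outside a class of manifolds which is conjectured to be empty, and we answer (B) affirmatively in several cases. Neither question is settled here in complete generality. In both cases we study, for a fixed intersection point of the diagram, the set of multipoints which contain it.

\subsection{Main results}

By a homology sphere we mean an integer homology sphere, and $S^3$ is not counted as a prime manifold. Our first theorem holds for all strong L-spaces.

\begin{Theorem}
\label{thm: structure}
Let $Y$ be a strong L-space with prime decomposition
\[
Y=Y_1\#\cdots\# Y_k\# Q_1\#\cdots\# Q_l,
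\]
where $H_1(Y_i)\neq 0$ for each $i$ and the $Q_j$ are homology spheres.
\begin{enumerate}
\item One can write $Q_1\#\cdots\#Q_l=P_1\#\cdots\#P_k$, where $P_i=S^3$ is allowed, so that each $Y_i\# P_i$ is a strong L-space.
\item Each $Q_j$ is a hyperbolic L-space, and both $Q_j$ and $-Q_j$ carry tight contact structures. In particular, the Poincar\'e sphere is not a summand of $Y$, with either orientation.
\end{enumerate}
\end{Theorem}

The Heegaard Floer Poincar\'e conjecture of Ozsv\'ath and Szab\'o (see \cite{OS4}) states that the only prime homology sphere L-spaces are the two orientations of the Poincar\'e sphere. It is known for non-hyperbolic manifolds \cite{Ef1, Ef2, HRW}. Together with Theorem \ref{thm: structure}(2), it would force $l=0$.

\begin{Theorem}
\label{thm: summands}
Let $Y$ be a strong L-space, none of whose prime summands is a hyperbolic homology sphere. Then every connected summand of $Y$ is a strong L-space. Moreover, isotopies and handleslides turn any strong diagram of $Y$ into a connected sum of strong diagrams of the prime summands of $Y$ and standard genus one diagrams of $S^3$.

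In particular, the Heegaard Floer Poincar\'e conjecture implies that the answer to \textup{(A)} is yes.
\end{Theorem}

Let us outline the proof of Theorem \ref{thm: structure}. In a strong diagram, the expansion of the Fox determinant identifies the multipoints with the elements of $H_1(Y)$. Thus an intersection point $e$ determines a function $X_e:H_1(Y)\to\{0,1\}$, which records whether a multipoint contains $e$. The Fourier transform of $X_e$ is a minor of the Fox matrix. If $Y=Y'\#Y''$, this minor vanishes at every character which is nontrivial on both summands. Since $X_e$ takes only two values, it must then factor through $H_1(Y')$ or through $H_1(Y'')$, and this divides the diagram into two parts.

Characters do not see homology sphere summands, so part (2) needs a different argument. The knots dual to the $\alpha$-curves are Floer simple and normally generate $\pi_1(Y)$. We use them to put tight contact structures on both orientations of every prime summand. The Poincar\'e sphere is then excluded by a theorem of Etnyre and Honda \cite{EH}.

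\medskip

We now turn to (B). Write $M=(\alpha_i\cdot\beta_j)$ for the intersection matrix of $\HH$ and $\eta(e)$ for the sign of an intersection point $e$.

\begin{Theorem}
\label{thm: vanishing}
Let $\HH$ be a Heegaard diagram of a rational homology sphere $Y$, and suppose that the differential of $\CF(\HH)$ vanishes. Then $\dim\HF(Y,\s)$ is the same for all $\s\in\Spinc(Y)$, and for every $e\in\alpha_i\cap\beta_j$ we have
\begin{equation}
\label{eq: averaging}
\frac{|\{\x\in\Gen(\HH): e\in\x\}|}{|\Gen(\HH)|}=\eta(e)\,(M^{-1})_{ji}.
\end{equation}
Consequently, $\HH$ is strong in each of the following cases:
\begin{enumerate}
\item $2\cdot H_1(Y)=0$;
\item $\HH$ has genus at most three;
\item $\dim\HF(Y,\s)=1$ for at least one $\s$.
\end{enumerate}
If $Y$ is a homology sphere, then $Y=S^3$.
\end{Theorem}

\subsection{Comparison to previous works}

Greene and Levine showed that a diagram splits, with no change in the number of multipoints, as soon as its intersection pattern is block triangular \cite[Lemma 3.3]{GL}. We use this lemma, and our contribution is to deduce the block structure from the topology of $Y$. The answer to (A) was known when $|H_1(Y)|=1$, since then $Y=S^3$ \cite{LL}. It also follows from the classifications of \cite[Theorems 1.5 and 1.6]{GL} when $|H_1(Y)|\leq 8$ or when $Y$ has a strong diagram of genus two. Theorems \ref{thm: structure} and \ref{thm: summands} put no bound on either quantity. They can be viewed as counterparts of Menasco's theorem that a composite alternating link is visibly composite \cite{Menasco}.

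The expansion of the Fox determinant as a sum over multipoints is in \cite[Proposition 4.2]{FJR} and \cite[Lemma 6.2]{LN}, and its vanishing at nontrivial characters for a closed manifold is in \cite[Corollary 6.4]{LN}. Here we apply the same considerations to the minors of the matrix.

For fibered knots, the tightness statement that we need (Proposition \ref{prop: tight}) follows from the work of Hedden and Plamenevskaya \cite{HP}. We do not know that our knots are fibered, so we use instead the sutured contact invariant \cite{HKM3} and the stabilization maps studied in \cite{SV, EVZ}. Li and Wan \cite{LW} have used these tools to construct Legendrian representatives of non-fibered knots. Finally, the proof of Theorem \ref{thm: vanishing} compares the gradings defined by different basepoints, an idea which appears for two basepoints in the work of Ni and Wu \cite{NW}. We use four basepoints around an intersection point and average over all multipoints.

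\subsection{Structure of the paper}

Section \ref{section: diagrams} collects what we need about Heegaard diagrams and their Fox matrices. The first part of Theorem \ref{thm: structure} is proved in Section \ref{section: splitting}. Section \ref{section: homology spheres} deals with homology sphere summands and completes the proofs of Theorems \ref{thm: structure} and \ref{thm: summands}. Theorem \ref{thm: vanishing} is proved in Section \ref{section: vanishing}.

\section{Heegaard diagrams and Fox calculus}
\label{section: diagrams}

In this section we fix notation, reduce the study of strong diagrams to that of indecomposable ones, and compute the rank of the Fox matrix at a character. Throughout, $Y$ is an oriented rational homology sphere and $H=H_1(Y;\Z)$.

\subsection{Multipoints}

Let $\HH=(\Sigma,\bal,\bbe)$ be a diagram of $Y$ of genus $g\geq1$, with oriented curves $\alpha_1,\dots,\alpha_g$ and $\beta_1,\dots,\beta_g$. A \emph{crossing} is a point $e$ of some $\alpha_i\cap\beta_j$. A \emph{multipoint} is a set $\x=\{x_1,\dots,x_g\}$ with $x_i\in\alpha_i\cap\beta_{\sigma(i)}$ for some permutation $\sigma$. Its sign is
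\[
\eta(\x)=\sgn(\sigma)\prod_{i=1}^g\eta(x_i).
\]
The matrix $M=(\alpha_i\cdot\beta_j)$ presents $H$, and $\det M=\sum_{\x}\eta(\x)$. We always orient the curves so that $\det M=|H|$. Then $\HH$ is strong if and only if all of its multipoints are positive.

The \emph{intersection graph} of $\HH$ has a vertex for each curve, and an edge from $\alpha_i$ to $\beta_j$ for each crossing in $\alpha_i\cap\beta_j$. Multipoints are the perfect matchings of this graph. We call a crossing \emph{active} if it belongs to some multipoint.

\subsection{Indecomposable diagrams}

\begin{definition}
The diagram $\HH$ is \emph{decomposable} if, for some $0<k<g$, there are $k$ of the $\alpha$-curves which are disjoint from $g-k$ of the $\beta$-curves. Otherwise it is \emph{indecomposable}.
\end{definition}

\begin{lemma}[{\cite[Lemma 3.3]{GL}}]
\label{lemma: GL}
Isotopies and handleslides turn a decomposable strong diagram into a connected sum of two strong diagrams, of genus $k$ and $g-k$.
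\end{lemma}

By induction on the genus, these moves turn every strong diagram into a connected sum of indecomposable strong diagrams.

\begin{lemma}
\label{lemma: indecomposable}
If $\HH$ is indecomposable, then its intersection graph is connected and all of its crossings are active.
\end{lemma}

\begin{proof}
Since $\det M\neq0$, the graph has a perfect matching. Hence each component contains as many $\alpha$-curves as $\beta$-curves, and a disconnected graph makes $\HH$ decomposable.

Suppose that $e\in\alpha_i\cap\beta_j$ is not active. Then the graph obtained by deleting $\alpha_i$ and $\beta_j$ has no perfect matching. By Hall's theorem, some $k$ of the remaining $\alpha$-curves, with $1\leq k\leq g-1$, meet at most $k-1$ of the $g-1$ remaining $\beta$-curves. They are therefore disjoint from $g-k$ of the $\beta$-curves, so $\HH$ is decomposable.
\end{proof}

\subsection{The Fox matrix}

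Choose a starting point on each $\beta_j$. Following $\beta_j$ and writing $a_i^{\eta(e)}$ at each crossing $e$ with $\alpha_i$ gives a word $r_j$, and
\[
\pi_1(Y)=\langle a_1,\dots,a_g\mid r_1,\dots,r_g\rangle.
\]
We write $H$ multiplicatively in this section and the next. Given $e\in\alpha_i\cap\beta_j$, let $u$ be the part of $r_j$ which precedes the letter of $e$. Define $h(e)\in H$ to be the class of $u$ if $\eta(e)=1$, and the class of $ua_i^{-1}$ if $\eta(e)=-1$. The image in $\Z[H]$ of the Fox derivative $\partial r_j/\partial a_i$ is
\[
A_{ij}=\sum_{e\in\alpha_i\cap\beta_j}\eta(e)h(e).
\]
Put $h(\x)=\prod_{e\in\x}h(e)$, and let $C_{ij}$ be the $(i,j)$ cofactor of the matrix $A=(A_{ij})$. Expanding determinants gives, for $e\in\alpha_i\cap\beta_j$,
\begin{equation}
\label{eq: expansion}
\det A=\sum_{\x}\eta(\x)h(\x),\qquad\quad \eta(e)h(e)\,C_{ij}=\sum_{\x\ni e}\eta(\x)h(\x).
\end{equation}

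A character $\chi:H\to\C^{\times}$ extends to a ring homomorphism on $\Z[H]$, and defines a local system $\C_\chi$ on $Y$.

\begin{lemma}
\label{lemma: rank}
If $\chi$ is nontrivial, then $\rk\chi(A)=g-1-\dim H_1(Y;\C_\chi)$.
\end{lemma}

\begin{proof}
The group $H_1(Y;\C_\chi)$ is the middle homology of the twisted chain complex $\C^g\to\C^g\to\C$ of the presentation 2-complex. The first map is $\chi(A)$. The second has entries $\chi(a_i)-1$, so it is onto and its kernel has dimension $g-1$.
\end{proof}

\begin{corollary}
\label{cor: bijection}
For every $t\in H$ we have $\sum_{h(\x)=t}\eta(\x)=1$. In particular, if $\HH$ is strong then $h:\Gen(\HH)\to H$ is a bijection.
\end{corollary}

\begin{proof}
The element $\det A\in\Z[H]$ is killed by every nontrivial character, and the trivial character sends it to $\det M=|H|$. Hence $\det A=\sum_{t\in H}t$. Now compare with (\ref{eq: expansion}).
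\end{proof}

\section{Splitting a strong diagram}
\label{section: splitting}

In this section we prove the first part of Theorem \ref{thm: structure}. The main step is Lemma \ref{lemma: one variable}, which assigns each crossing of a strong diagram of a connected sum to one of the two summands.

\subsection{The function of a crossing}

Let $\HH$ be a strong diagram of $Y$. For $t\in H$, let $\x(t)$ be the unique multipoint with $h(\x(t))=t$.

\begin{definition}
For a crossing $e$, we define $X_e:H\to\{0,1\}$ by $X_e(t)=1$ if $e\in\x(t)$, and $X_e(t)=0$ otherwise.
\end{definition}

Suppose now that $Y=Y'\#Y''$, so that $H=H'\times H''$ with $H'=H_1(Y')$ and $H''=H_1(Y'')$. We assume nothing about the position of the connected sum sphere with respect to $\Sigma$.

\begin{lemma}
\label{lemma: one variable}
For every crossing $e$, the function $X_e$ factors through one of the projections $H\to H'$ and $H\to H''$.
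\end{lemma}

\begin{proof}
Let $\chi$ be a character which is nontrivial on both $H'$ and $H''$. The two sides of the connected sum sphere have vanishing $H_0$ with coefficients in $\C_\chi$, while $H_0(S^2;\C_\chi)=\C$. The Mayer--Vietoris sequence shows that $H_1(Y;\C_\chi)\neq0$. By Lemma \ref{lemma: rank}, the matrix $\chi(A)$ has rank at most $g-2$, so all of its cofactors vanish. Since all multipoints are positive, (\ref{eq: expansion}) gives
\[
\sum_{t\in H}X_e(t)\chi(t)=0.
\]
Thus the Fourier expansion of $X_e$ only involves characters which are trivial on $H'$ or on $H''$. In other words, there are functions $f':H'\to\C$ and $f'':H''\to\C$ such that
\[
X_e(u,v)=f'(u)+f''(v)\qquad\text{for all }(u,v)\in H'\times H''.
\]
The difference of two values of $f'$ is a difference of two values of $X_e$, so it lies in $\{0,\pm1\}$. The same holds for $f''$. If neither function were constant, we could find $u_0,u_1,v_0,v_1$ with $f'(u_1)-f'(u_0)=f''(v_1)-f''(v_0)=1$. This would give $X_e(u_1,v_1)-X_e(u_0,v_0)=2$, which is impossible.
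\end{proof}

\begin{proposition}
\label{prop: indecomposable}
Let $\HH$ be an indecomposable strong diagram of $Y$.
\begin{enumerate}
\item If $Y$ is a homology sphere, then $\HH$ is the standard genus one diagram of $S^3$.
\item If $Y=Y'\#Y''$, then $Y'$ or $Y''$ is a homology sphere.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{lemma: indecomposable}, the intersection graph is connected and no $X_e$ is identically zero. Suppose that some $X_e$ is identically one. Any other crossing on one of the two curves through $e$ would be inactive, so there is none. By connectedness, $\HH$ has genus one and a single crossing. If $H$ is trivial, every $X_e$ is identically one, and this proves (1).

For (2), suppose that $H'$ and $H''$ are both nontrivial. By the previous paragraph no $X_e$ is constant. Hence each $X_e$ factors through exactly one of $H'$ and $H''$, which we call the \emph{type} of $e$.

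Let $e'$ have type $H'$ and let $e''$ have type $H''$. Choose $u\in H'$ with $X_{e'}(u,\cdot)=1$ and $v\in H''$ with $X_{e''}(\cdot,v)=1$. The multipoint $\x(u,v)$ contains both $e'$ and $e''$, so these crossings do not lie on a common curve. Since the intersection graph is connected, all crossings have the same type, say $H'$. But then $\x(u,v)$ does not depend on $v$. This contradicts $h(\x(u,v))=(u,v)$.
\end{proof}

\subsection{Separating the prime summands}

\begin{proof}[Proof of Theorem \ref{thm: structure}(1)]
Start with any strong diagram of $Y$. By Lemma \ref{lemma: GL}, isotopies and handleslides turn it into a connected sum of indecomposable strong diagrams, which present manifolds $Z_1,\dots,Z_m$ with $Y=Z_1\#\cdots\#Z_m$. By Proposition \ref{prop: indecomposable}, either the $j$-th diagram is the standard genus one diagram of $S^3$, or $Z_j$ has exactly one prime summand with nontrivial first homology. By uniqueness of the prime decomposition, there are exactly $k$ manifolds of the second kind, and they have the form $Y_i\#P_i$ with $P_1\#\cdots\#P_k=Q_1\#\cdots\#Q_l$.
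\end{proof}

\section{Homology sphere summands}
\label{section: homology spheres}

In this section we show that every prime summand of a strong L-space carries tight contact structures for both orientations, and we deduce Theorems \ref{thm: structure}(2) and \ref{thm: summands}. Contact structures are positive and cooriented.

\subsection{Background from contact topology}

Let $K$ be a knot in a rational homology sphere $Z$, with exterior $E$ and meridian $\mu$. For a slope $\gamma$ on $\partial E$, let $\Gamma_\gamma$ be a pair of oppositely oriented sutures of slope $\gamma$, and let
\[
S(\gamma)=SFH(-E,-\Gamma_\gamma)
\]
be the sutured Floer homology \cite{Juhasz}. It has the same dimension as the group $\HFK$ of the core of the Dehn filling $E(\gamma)$. The spectral sequence from $\HFK$ to $\HF$ gives
\begin{equation}
\label{eq: lower bound}
\dim S(\gamma)\geq|H_1(E(\gamma))|,
\end{equation}
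where the right hand side is read as $0$ if the group is infinite.

A contact structure on $E$ with convex boundary and dividing set $\Gamma_\gamma$ has an invariant $EH\in S(\gamma)$, which vanishes if the structure is overtwisted \cite{HKM3}. If $L$ is a Legendrian representative of $K$ for some contact structure on $Z$, we write $EH(L)$ for the invariant of the complement of a standard neighborhood of $L$. It lies in $S(\gamma)$, where $\gamma$ is the contact framing. We use the following known results.

\begin{enumerate}
\item[(C1)] If $E$ is irreducible and has incompressible boundary, then for every slope $\gamma$ there is a contact structure on $(E,\Gamma_\gamma)$ with $EH\neq0$. Indeed $(E,\Gamma_\gamma)$ is taut, and the gluing theorem \cite[Theorem 6.2]{HKM3} applies along the convex hierarchy of \cite{HKM1}.

\item[(C2)] Let $L$ have contact framing $\gamma$, so that its two stabilizations $L_\pm$ have contact framing $\gamma-\mu$. There are maps $\psi_\pm:S(\gamma)\to S(\gamma-\mu)$ with $\psi_\pm(EH(L))=EH(L_\pm)$ \cite{HKM2, SV}. Each of them fits into Honda's bypass exact triangle
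\[
\cdots\longrightarrow S(\gamma)\xrightarrow{\ \psi_\pm\ }S(\gamma-\mu)\longrightarrow S(\mu)\longrightarrow S(\gamma)\longrightarrow\cdots,
\]
see \cite{EVZ}. These maps come from a collar of $\partial E$, so $K$ need not be null-homologous.

\item[(C3)] Two smoothly isotopic oriented Legendrian knots in a contact 3-manifold become Legendrian isotopic after suitable stabilizations of both (\cite{FT}, and \cite{DG2} for arbitrary contact manifolds).

\item[(C4)] If a closed oriented 3-manifold carries a tight contact structure, then so does each of its connected summands \cite{Colin, DG1}.
\end{enumerate}

\subsection{Floer simple knots}

\begin{definition}
We say that $K\subset Z$ is \emph{Floer simple} if $\dim\HFK(Z,K)=|H_1(Z)|$.
\end{definition}

\begin{proposition}
\label{prop: tight}
If $Z$ contains a Floer simple knot with irreducible exterior, then both $Z$ and $-Z$ carry tight contact structures.
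\end{proposition}

\begin{proof}
The hypothesis does not depend on the orientation, so it suffices to treat $Z$. If $\partial E$ is compressible, then $E$ is a solid torus and $Z$ is $S^3$ or a lens space, for which the result is standard. We assume from now on that $\partial E$ is incompressible.

Put $p=|H_1(Z)|=\dim S(\mu)$. Fix a framing $\lambda$ of $K$, and let $\gamma_n=\lambda-n\mu$ and $d_n=\dim S(\gamma_n)$. The exact triangle gives $d_{n+1}\leq d_n+p$, so the sequence of integers $d_n-np$ is non-increasing. On the other hand, $|H_1(E(\gamma))|$ is the absolute value of a linear function of $\gamma\in H_1(\partial E)$, whose value at $\mu$ is $\pm p$. By (\ref{eq: lower bound}), the sequence $d_n-np$ is bounded below. Hence there is an $n_0$ such that $d_{n+1}=d_n+p$ for all $n\geq n_0$. By exactness,
\begin{equation}
\label{eq: injective}
\psi_\pm:S(\gamma_n)\to S(\gamma_{n+1})\quad\text{are injective for all } n\geq n_0.
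\end{equation}

Use (C1) to choose a contact structure on $(E,\Gamma_{\gamma_{n_0}})$ with nonzero invariant. Since $\gamma_{n_0}$ meets $\mu$ once, we can glue in the standard neighborhood of a Legendrian curve. We obtain a contact structure $\xi$ on $Z$ and a Legendrian representative $L$ of $K$ with $EH(L)\neq0$. By (C2) and (\ref{eq: injective}), every iterated stabilization of $L$, with any choice of signs, has nonzero invariant. So it has tight complement.

Suppose that $\xi$ has an overtwisted disk $D$. We can isotope $K$ smoothly off $D$ and then approximate it by a Legendrian knot $L'$ disjoint from $D$. The stabilizations of $L'$ can also be taken disjoint from $D$, so they have overtwisted complements. By (C3) and the contact isotopy extension theorem, some iterated stabilization of $L$ has overtwisted complement. This is a contradiction, so $\xi$ is tight.
\end{proof}

\begin{proposition}
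\label{prop: summands tight}
If $Q$ is a prime summand of a strong L-space $Y$, then both $Q$ and $-Q$ carry tight contact structures.
\end{proposition}

\begin{proof}
Write $Y=Q\#Y'$ and $G=\pi_1(Y)=\pi_1(Q)*\pi_1(Y')$, and let $\varphi:G\to\pi_1(Q)$ be the projection which kills $\pi_1(Y')$. Take a strong diagram $\HH$ of $Y$. The elements $a_1,\dots,a_g$ generate $G$, and $\pi_1(Q)\neq1$ by the Poincar\'e conjecture. Hence $\varphi(a_i)\neq1$ for some $i$.

Let $z,w$ be the endpoints of a short arc which crosses $\alpha_i$ once and misses all other curves. The doubly pointed diagram $(\HH,z,w)$ describes a knot $K$, isotopic to a curve on $\Sigma$ which meets $\alpha_i$ once and misses the other $\alpha$-curves. Thus $K$ represents the conjugacy class of $a_i^{\pm1}$. Its knot Floer complex has $|\Gen(\HH)|=|H_1(Y)|$ generators, so $K$ is Floer simple by (\ref{eq: lower bound}).

Since $Y$ contains no nonseparating sphere, the exterior of $K$ has the form $E\#W$, where $E$ is irreducible with torus boundary and $W$ is closed. Accordingly $Y=Z\#W$, and $K$ is a knot in $Z$ with exterior $E$. The K\"unneth formula gives
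\[
\dim\HFK(Z,K)\cdot\dim\HF(W)=|H_1(Z)|\cdot|H_1(W)|.
\]
Each factor on the left is at least the corresponding factor on the right, so $K$ is Floer simple in $Z$. By Proposition \ref{prop: tight} and (C4), every prime summand of $Z$ carries tight contact structures for both orientations.

It remains to compare $Q$ with these summands. Since $K\subset Z$, the map $\varphi$ is nontrivial on $\pi_1(Z)$, hence on $\pi_1(R)$ for some prime summand $R$ of $Z$. The groups $\pi_1(R)$ and $\pi_1(Q)$ are free factors of $G$. They are freely indecomposable since $R$ and $Q$ are prime, and they are not infinite cyclic since their abelianizations are finite. By the Kurosh subgroup theorem, $\pi_1(R)$ is conjugate into $\pi_1(Q)$ or into $\pi_1(Y')$, and the second case is excluded because $\varphi(\pi_1(R))\neq1$. The same theorem shows that a free factor of $G$ contained in $\pi_1(Q)$ is a free factor of $\pi_1(Q)$. Hence $\pi_1(R)\cong\pi_1(Q)$.

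By geometrization, two closed orientable prime 3-manifolds with isomorphic fundamental groups are homeomorphic or are both lens spaces \cite[Section 2.1]{AFW}. So $Q=\pm R$ or $Q$ is a lens space, and in both cases the conclusion holds.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm: structure}(2)]
Each $Q_j$ is an L-space by the K\"unneth formula, and $\pm Q_j$ carry tight contact structures by Proposition \ref{prop: summands tight}. One orientation of the Poincar\'e sphere carries no tight contact structure \cite{EH}, so $Q_j$ is not the Poincar\'e sphere. This is the only Seifert fibered homology sphere L-space other than $S^3$ \cite{Ef1}, and a prime homology sphere L-space contains no incompressible torus \cite{Ef2, HRW}. By geometrization, $Q_j$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: summands}]
By Theorem \ref{thm: structure}(2), the hypothesis gives $l=0$. So every $P_i$ is $S^3$, and the proof of Theorem \ref{thm: structure}(1) provides the required decomposition of the diagram. Every connected summand of $Y$ is a connected sum of some of the $Y_i$, hence it is a strong L-space. Finally, the summands of a strong L-space are L-spaces, so the Heegaard Floer Poincar\'e conjecture implies that the hypothesis always holds.
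\end{proof}

\subsection{Corollaries}

The next statement needs no hypothesis on the other summands.

\begin{corollary}
For each $n\geq2$, only finitely many prime manifolds $Q$ with $|H_1(Q)|=n$ occur as summands of strong L-spaces. If $n\leq8$, they are all lens spaces.
\end{corollary}

\begin{proof}
By Theorem \ref{thm: structure}(1), such a $Q$ is a summand of a strong L-space whose first homology has order $n$. There are finitely many of these \cite[Corollary 1.4]{GL}, and for $n\leq8$ they are connected sums of lens spaces \cite[Theorem 1.5]{GL}.
\end{proof}

\begin{remark}
To answer (A) in full, it remains to exclude an indecomposable strong diagram of $Y_1\#P$, where $Y_1$ is prime and $P$ is a nonempty connected sum of hyperbolic homology sphere L-spaces. Our arguments do not do this. By Theorem \ref{thm: structure}(2), it would be enough to prove the Heegaard Floer Poincar\'e conjecture for manifolds which carry tight contact structures for both orientations.
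\end{remark}

\section{Diagrams with vanishing differential}
\label{section: vanishing}

In this section we prove Theorem \ref{thm: vanishing}. We first show that, in any diagram of a rational homology sphere, the gradings defined by four basepoints around a crossing determine which multipoints contain it. We then sum this relation over all multipoints, once with signs and once without.

\subsection{Gradings and basepoints}

A basepoint $z\in\Sigma\setminus(\bal\cup\bbe)$ assigns to each multipoint $\x$ a $\Spinc$ structure $\s_z(\x)$ \cite{OS1} and a grading $\gr_z(\x)\in\Q$ \cite{OS3}. The homology of the subcomplex of $\CF(\HH,z)$ spanned by $\s_z^{-1}(\s)$ is the $\Q$-graded vector space $\HF(Y,\s)$, which does not depend on $z$ up to isomorphism. We need three standard facts.

\begin{enumerate}
\item[(G1)] If $z,w$ are joined by an arc which crosses $\alpha_i$ once and misses the other curves, then $\s_w(\x)-\s_z(\x)=\pm PD[a_i]$, with the same sign for all $\x$ \cite[Lemma 2.19]{OS1}.

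\item[(G2)] We have $\s_z(\x)=\s_z(\y)$ if and only if $h(\x)=h(\y)$ (see \cite[Lemma 2.19]{OS1} and \cite[Lemma 4.8]{LN}). In this case $\eta(\x)\eta(\y)=(-1)^{\gr_z(\x)-\gr_z(\y)}$ \cite{OS2}.

\item[(G3)] Any two multipoints $\x,\y$ are joined by a rational domain $D$. This is a rational combination of the regions of $\Sigma\setminus(\bal\cup\bbe)$ such that the part of $\partial D$ on $\bal$ is a 1-chain from $\x$ to $\y$. The formula of Lee and Lipshitz \cite{LeLi} reads
\[
\gr_z(\x)-\gr_z(\y)=\mathrm{eu}(D)+n_{\x}(D)+n_{\y}(D)-2n_z(D).
\]
Here $\mathrm{eu}$ is the Euler measure, $n_{\x}$ and $n_{\y}$ are the point measures, and $n_z(D)$ is the multiplicity of $D$ at $z$. Only the last term depends on $z$.
\end{enumerate}

For a crossing $e$, put $1_e(\x)=1$ if $e\in\x$ and $1_e(\x)=0$ otherwise.

\begin{lemma}
\label{lemma: four basepoints}
For each crossing $e$ there are basepoints $z_1,z_2,z_3,z_4$ and a number $p_e\in\Q$ such that, for all $\x\in\Gen(\HH)$,
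\[
\gr_{z_1}(\x)-\gr_{z_2}(\x)+\gr_{z_3}(\x)-\gr_{z_4}(\x)=2\bigl(p_e-1_e(\x)\bigr).
\]
\end{lemma}

\begin{proof}
Put $z_1,\dots,z_4$ in the four quadrants at $e$, in cyclic order. For a rational domain $D$ from $\x$ to $\y$, the alternating sum of the multiplicities at these points is, up to a sign which depends only on the numbering, the coefficient of $e$ in the boundary of the $\bal$-part of $\partial D$. So we can number the points in such a way that
\[
n_{z_1}(D)-n_{z_2}(D)+n_{z_3}(D)-n_{z_4}(D)=1_e(\x)-1_e(\y)
\]
for all $\x,\y$ and $D$. Now take the alternating sum of the four formulas (G3). The terms which do not depend on the basepoint cancel, and we find that
\[
\gr_{z_1}-\gr_{z_2}+\gr_{z_3}-\gr_{z_4}+2\cdot 1_e
\]
takes the same value at $\x$ and at $\y$. We call this value $2p_e$.
\end{proof}

\subsection{Averaging over multipoints}

Let $N_+$ and $N_-$ be the numbers of positive and negative multipoints, so that $N_+-N_-=|H|$. Let $N_\pm(e)$ be the numbers of those which contain $e$.

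\begin{proposition}
\label{prop: averaging}
Suppose that $|\Gen(\HH)|=\dim\HF(Y)$. Then $\dim\HF(Y,\s)$ does not depend on $\s$, and for every crossing $e$ we have
\[
N_+(e)=p_eN_+\qquad\text{and}\qquad N_-(e)=p_eN_-.
\]
\end{proposition}

\begin{proof}
The hypothesis does not involve a basepoint, so the differential vanishes for every choice of $z$. Thus for all $z$ and $\s$, the set $\s_z^{-1}(\s)$, graded by $\gr_z$, is a homogeneous basis of $\HF(Y,\s)$. By (G1), the function $\s\mapsto\dim\HF(Y,\s)$ is invariant under translation by each $PD[a_i]$. These classes generate $H^2(Y)$, so the function is constant.

We claim that the two sums
\[
\sum_{\eta(\x)=1}\gr_z(\x)\qquad\text{and}\qquad\sum_{\eta(\x)=-1}\gr_z(\x)
\]
do not depend on $z$. The gradings of $\HF(Y,\s)$ lie in one coset of $\Z$, which is the union of two cosets of $2\Z$. By (G2), one of these carries the positive multipoints of $\s_z^{-1}(\s)$ and the other carries the negative ones. By (G2) and Corollary \ref{cor: bijection}, there is exactly one more positive multipoint than negative. So the positive coset is the one in which $\HF(Y,\s)$ has the larger dimension. Both sums are therefore determined by the graded groups $\HF(Y,\s)$, as claimed.

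Now sum the identity of Lemma \ref{lemma: four basepoints} over the positive multipoints. The left hand side vanishes by the claim, and we obtain $N_+(e)=p_eN_+$. Summing over the negative multipoints gives the other equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: vanishing}]
The first assertion is part of Proposition \ref{prop: averaging}. Adding the two equalities of that proposition shows that $p_e$ is the left hand side of (\ref{eq: averaging}). Subtracting them gives
\[
p_e\det M=\sum_{\x\ni e}\eta(\x)=\eta(e)\,(M^{-1})_{ji}\det M,
\]
where the last step is (\ref{eq: expansion}) at the trivial character. This proves (\ref{eq: averaging}). We now treat the three cases.

\medskip
(1) Since $M$ presents $H$ and $H$ is killed by $2$, the matrix $2M^{-1}$ has integer entries. Hence $p_e\in\{0,\frac12,1\}$ for every $e$. The numbers $p_e$ add up to $1$ along each curve, so each curve carries either one active crossing, with $p_e=1$, or two, both with $p_e=\frac12$. The active crossings therefore form a disjoint union of isolated edges and, say, $c$ cycles in the intersection graph. A multipoint is a choice of one of the two perfect matchings of each cycle. It follows that $|\Gen(\HH)|=2^c$, and that $\det M$ is, up to sign, a product of $c$ factors of the form $1\pm1$. As $\det M\neq0$, we get $|H|=2^c$, so $\HH$ is strong. If $Y$ is a homology sphere, Lemma \ref{lemma: GL} and Proposition \ref{prop: indecomposable}(1) now give $Y=S^3$.

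\medskip
(2) By (\ref{eq: averaging}), all active crossings in $\alpha_i\cap\beta_j$ have the same sign. So the sign of a multipoint depends only on its permutation $\sigma$. The number of multipoints with permutation $\sigma$ is
\[
w(\sigma)=\prod_{i=1}^g|\alpha_i\cap\beta_{\sigma(i)}|.
\]
Suppose that $N_->0$. Let $\nu_\pm$ be the distribution of the permutation of a uniformly chosen multipoint of sign $\pm$. These two probability measures have disjoint supports, and $\nu_\pm(\sigma)=w(\sigma)/N_\pm$ on the support of $\nu_\pm$. By Proposition \ref{prop: averaging}, the probability that $\sigma(i)=j$ is $\sum_{e\in\alpha_i\cap\beta_j}p_e$ for both measures. If $\Pi_\sigma$ denotes the permutation matrix of $\sigma$, this means that
\[
\sum_\sigma\bigl(\nu_+(\sigma)-\nu_-(\sigma)\bigr)\Pi_\sigma=0.
\]
For $g\leq2$ the permutation matrices are linearly independent, which is a contradiction. For $g=3$ they span a space of dimension five, and the only relation up to scale is $\sum_\sigma\sgn(\sigma)\Pi_\sigma=0$. So one of $\nu_\pm$ is uniform on the three even permutations, and the other is uniform on the three odd ones. Thus $w=N_+/3$ on one triple and $w=N_-/3$ on the other. But the product of $w$ over either triple is $\prod_{i,j}|\alpha_i\cap\beta_j|$. Hence $N_+=N_-$, which contradicts $N_+-N_-=|H|$. We conclude that $N_-=0$, so $\HH$ is strong.

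\medskip
(3) If one group $\HF(Y,\s)$ has dimension one, then all of them do. Hence $|\Gen(\HH)|=\dim\HF(Y)=|H|$.
\end{proof}

\end{document}
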